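\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm,fullpage}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\DeclareMathOperator{\htt}{ht}
\DeclareMathOperator{\jac}{jac}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\ab{{\bm a}}
\def\xb{{\bm x}}
\def\yb{{\bm y}}
\def\lb{{\bm \ell}}
\def\Xb{{\bm X}}
\def\Lb{{\bm L}}
\def\scrQ{\mathscr{Q}}
\def\scrR{\mathscr{R}}
\def\softO{O^{\sim}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{A short proof of the bit complexity bound for sampling the
  connected components of a smooth real algebraic set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elliott, Giesbrecht and Schost bounded the bit complexity and the
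error probability of finding a point in every connected component of
a smooth real complete intersection. We give a short proof of their
theorem, with the same hypotheses and bounds.

Let $F=(f_1,\dots,f_p)$ in $\ZZ[X_1,\dots,X_n]^p$ generate a radical
ideal and define a smooth, $(n-p)$-equidimensional set
$V\subset\C^n$. The original proof controls $n-p+1$ polar varieties of
$V$ in random coordinates. We use a single square system, the Lagrange
system of the squared distance to a random point. Its solutions reach
every connected component of $V\cap\R^n$, whatever the point is. The
only genericity condition left is that one Jacobian determinant be
non-zero at these solutions, and Sard's lemma and B\'ezout's inequality
settle this in a few lines. Neither Noether position nor an effective
Nullstellensatz is needed.
\end{abstract}

\section{Introduction}

\paragraph*{Background and problem statement.}
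Let $F=(f_1,\dots,f_p)$ be integer polynomials of degree at most $d$ in
$n$ variables, with $1\le p\le n$, and let $V\subset\C^n$ be their
zero-set. We want to compute a finite set that meets every connected
component of $V\cap\R^n$. The critical point method does this in
$d^{O(n)}$ arithmetic operations for arbitrary $F$~\cite{GrVo88,BPR}.
When $\langle F\rangle$ is radical and $V$ is smooth and
$(n-p)$-equidimensional, Elliott, Giesbrecht and Schost~\cite{EGS}
obtained a bit complexity bound with an explicit exponent and a
prescribed error probability.

They analyze a variant of an algorithm of Safey El Din and
Schost~\cite{SS03}, based on critical points of linear projections. A
linear function may have no extremum on an unbounded component. For
this reason the algorithm needs a whole sequence of polar varieties,
all in Noether position, and most of~\cite{EGS} is spent on
quantifying the genericity conditions that result. The later
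note~\cite{EGGSS} sharpens the estimates by exploiting bidegrees, but
takes its genericity analysis from~\cite{EGS}. The recent
paper~\cite{BGS} adapts the same algorithm to sets defined by an
inequation.

The distance to a point, on the other hand, has a minimum on every
non-empty closed set. Its use for real solving is due to
Seidenberg~\cite{Seidenberg}. It was developed by Rouillier, Roy and
Safey El Din~\cite{RRS} and by Aubry, Rouillier and Safey El
Din~\cite{ARS}, and it underlies the dual polar varieties of Bank,
Giusti, Heintz and Pardo~\cite{BGHP} and the homotopy method of
Hauenstein~\cite{Hauenstein}. It is also classical that the critical
points of the squared distance are non-degenerate for almost every
center~\cite[\S6]{Milnor}. The exceptional centers form the focal
locus, or ED discriminant, whose degree is studied
in~\cite{CaTr,DHOST}. Our contribution is to show that these ideas,
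with a crude bound on that degree, give the full theorem
of~\cite{EGS}.

\paragraph*{Data structures.}
A {\em zero-dimensional parameterization} of a finite set
$S\subset\C^m$ is a pair $((q,v_1,\dots,v_m),\lambda)$. Here
$q\in\Q[T]$ is monic and squarefree, the $v_i\in\Q[T]$ have degree less
than $\deg(q)$, and $\lambda$ is a rational linear form in $m$
variables, such that
\[
\lambda(v_1,\dots,v_m)\equiv Tq' \bmod q,\qquad
S=\left\{\left(\frac{v_1(\tau)}{q'(\tau)},\dots,
\frac{v_m(\tau)}{q'(\tau)}\right)\ \middle|\ q(\tau)=0\right\}.
\]
Its {\em degree} is $\deg(q)=|S|$; the empty set has $q=1$. If $S$ is
defined over $\Q$, each $\lambda$ that is injective on $S$ belongs to
exactly one parameterization of $S$.

\paragraph*{Main result.}
If a polynomial $f$ over $\Q$ has least common denominator $v$, its
{\em height} $\htt(f)$ is the natural logarithm of the largest of $v$
and the absolute values of the coefficients of $vf$. The notation
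$\softO$ omits polylogarithmic factors. As in~\cite[Section~9]{EGS},
the degree bound $d$ is at least $2$, so factors polynomial in $n$ are
absorbed by $\softO(d^n)$. In the estimates, $b$ and $\log(1/\epsilon)$
are understood to be at least $1$. The following
is~\cite[Theorem~1.1]{EGS}.

\begin{theorem}\label{theo:main}
Let $f_1,\dots,f_p\in\ZZ[X_1,\dots,X_n]$ have degree at most $d$ and
height at most $b$. Assume that they generate a radical ideal and that
their zero-set $V\subset\C^n$ is smooth and $(n-p)$-equidimensional.
Let $0<\epsilon<1$.

There is a randomized algorithm which, given $F=(f_1,\dots,f_p)$ and
$\epsilon$, returns with probability at least $1-\epsilon$ a list of
$n-p+1$ zero-dimensional parameterizations whose zeros, taken together,
meet every connected component of $V\cap\R^n$. In the remaining cases,
it returns a proper subset of the points sought, or FAIL. Every run
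takes
\[
\softO\big(d^{3n+2p+1}\log(1/\epsilon)(b+\log(1/\epsilon))\big)
\]
bit operations, and the polynomials returned have degree at most
$d^{n+p}$ and height
\[
\softO\big(d^{n+p+1}(b+\log(1/\epsilon))\big).
\]
\end{theorem}

For us, the points sought are the critical points on $V$ of the squared
distance to a random center. One parameterization describes them all;
we repeat it $n-p+1$ times only to match the statement.

We use no result of~\cite{EGS} or~\cite{SS03}. Like~\cite{EGS}, we rely
on Sard's lemma, B\'ezout's inequality, the
DeMillo--Lipton--Schwartz--Zippel lemma, and the general-purpose solver
for square systems of~\cite{SS18}. We no longer need the change of
coordinates, the dimension theory of polar varieties, their Noether
position, the effective Nullstellensatz, the generic normalization of
Lagrange multipliers, or the topological theorem of~\cite{SS03}. All of
these are replaced by Lemma~\ref{lem:nearest} and
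Proposition~\ref{prop:generic}.

\paragraph*{Outline.}
Section~\ref{sec:prelim} recalls standard facts.
Sections~\ref{sec:overview} and~\ref{sec:generic} contain the whole
geometric argument. Section~\ref{sec:solve} states the solver and
adjusts its output in two ways: the linear form is made independent of
the multipliers, and a wrong answer is guaranteed to be a subset of the
right one. Both properties are also used in~\cite[Section~9]{EGS},
where they are stated without proof. We prove them because they are not
part of the statement of~\cite[Theorem~1]{SS18}; a reader who grants
them may skip Subsection~\ref{ssec:adjust}. Section~\ref{sec:analysis}
adds up the costs and probabilities.

\section{Preliminaries}\label{sec:prelim}

From now on, $F$ and $V$ are as in Theorem~\ref{theo:main}, and
$N=n+p$.

\paragraph*{Tangent spaces.}
As $\langle F\rangle$ is radical, the tangent space $T_\xb V$ is the
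kernel of the Jacobian matrix $\jac(F,\xb)$. Smoothness therefore means
that this $p\times n$ matrix has rank $p$ at every $\xb\in V$.

\paragraph*{Degree.}
Following Heintz~\cite{Heintz}, we define the degree of an algebraic
set by adding the degrees of all its irreducible components. We use
three facts from~\cite{Heintz}. A set defined by equations of degrees
at most $e_1,\dots,e_m$, with all $e_i\ge1$, has degree at most
$e_1\cdots e_m$ (B\'ezout's inequality). The Zariski closure of a
linear image of $W$ has degree at most $\deg(W)$. If $W$ is not the
whole space, some non-zero polynomial of degree at most $\deg(W)$
vanishes on it.

\paragraph*{Sard's lemma.}
Let $\Phi:Y\to\C^n$ be a polynomial mapping on a complex algebraic set
$Y$, and let $\Sigma$ be the set of points $\yb\in Y$ at which the
differential $T_\yb Y\to\C^n$ has rank less than $n$. Then
$\Phi(\Sigma)$ is not Zariski dense in
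$\C^n$~\cite[Proposition~III.10.6]{Hartshorne}.

\paragraph*{Random choices.}
By the DeMillo--Lipton--Schwartz--Zippel lemma, a non-zero polynomial
of degree at most $e$ vanishes at a uniformly chosen point of
$\{1,\dots,M\}^n$ with probability at most $e/M$.

For large $B$, the interval $(B,2B]$ contains at least $B/(2\ln B)$
primes~\cite[Section~18.4]{MCA}. Testing $O(\log B)$ random integers
for primality~\cite{AKS} thus yields a uniformly distributed one in
$(\log B)^{O(1)}$ bit operations, or reports failure, the latter with
probability at most $1/8$.

\section{Overview of the main algorithm}\label{sec:overview}

Write $\Xb=[X_1~\cdots~X_n]$, let $\Lb=[L_1~\cdots~L_p]$ be new
variables, and put
\[
\Phi(\Xb,\Lb)=\Xb-\Lb\cdot\jac(F).
\]
For a center $\ab\in\C^n$, the Lagrange system of
$\frac12\sum_j(X_j-a_j)^2$ on $V$ is
\begin{equation}\label{eq:G}
G_\ab=\big(F,\ \Phi-\ab\big).
\end{equation}
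It has $N$ equations of degree at most $d$ in $N$ unknowns. Let
$Z(\ab)\subset\C^N$ be its solution set, and let $K(\ab)\subset V$ be
the projection of $Z(\ab)$ on the $\Xb$-space.

\begin{lemma}\label{lem:nearest}
For every $\ab\in\R^n$, the set $K(\ab)$ meets every connected
component of $V\cap\R^n$, and the projection $Z(\ab)\to K(\ab)$ is a
bijection.
\end{lemma}
\begin{proof}
Since $\jac(F)$ has rank $p$ on $V$, the set $V\cap\R^n$ is a
submanifold of $\R^n$. A connected component $C$ is thus open in
$V\cap\R^n$, and it is closed in $\R^n$. Being closed, $C$ has a point
$\xb$ nearest to $\ab$. As $C$ is open, $\xb$ is a local minimum of the
squared distance to $\ab$ on $V\cap\R^n$. Lagrange's multiplier rule
gives $\lb\in\R^p$ with $\xb-\ab=\lb\cdot\jac(F,\xb)$, so
$\xb\in K(\ab)$. For any $\xb\in K(\ab)$, this equation determines
$\lb$, because the rows of $\jac(F,\xb)$ are independent.
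\end{proof}

The algorithm draws $\ab$ at random and computes $K(\ab)$. The solver
only finds {\em regular} solutions, those at which the Jacobian matrix
of the system is invertible. We therefore ask for one property of
$\ab$:
\begin{description}
\item[$\bm H:$] every point of $Z(\ab)$ is a regular solution of
  $G_\ab$.
\end{description}

\section{Genericity of $\bm H$}\label{sec:generic}

The next proof is the focal point argument of~\cite[\S6]{Milnor} with a
degree count added. Sard's lemma and B\'ezout's inequality are combined
in the same spirit in~\cite[Section~4]{EGS}. Our system is square, so a
single determinant describes the critical points.

\begin{prop}\label{prop:generic}
There is a non-zero polynomial $\Delta\in\C[A_1,\dots,A_n]$ of degree
at most $Nd^{N+1}$ such that every $\ab\in\C^n$ with $\Delta(\ab)\ne0$
satisfies $\bm H$.
\end{prop}
\begin{proof}
The Jacobian determinant of $G_\ab$ is $J=\det\jac(F,\Phi)$. It does
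not depend on $\ab$, and its degree is at most $Nd$. Put
$Y=V\times\C^p$ and $\Sigma=\{\yb\in Y\mid J(\yb)=0\}$. The centers
that violate $\bm H$ are exactly the points of $\Phi(\Sigma)$.

At $\yb\in Y$, the first $p$ rows of $\jac(F,\Phi)$ have kernel
$T_\yb Y$, which has dimension $n$. Hence $J(\yb)=0$ if and only if the
differential of $\Phi$ kills a non-zero vector of $T_\yb Y$, that is,
has rank less than $n$ on $T_\yb Y$. By Sard's lemma, the Zariski
closure $\overline{\Phi(\Sigma)}$ is not all of $\C^n$.

Now $\Phi(\Sigma)$ is the projection on the $\ab$-space of
\[
\{(\xb,\lb,\ab)\in\C^{N+n}\mid F(\xb)=0,\ \Phi(\xb,\lb)=\ab,\
J(\xb,\lb)=0\}.
\]
By B\'ezout's inequality, this set has degree at most $d^N\cdot Nd$.
The same bound then holds for $\overline{\Phi(\Sigma)}$, so a non-zero
polynomial $\Delta$ of at most that degree vanishes on it.
\end{proof}

\section{Solving the Lagrange system}\label{sec:solve}

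Fix $\ab\in\ZZ^n$, and let $s\ge1$ bound the heights of the polynomials
in $G_\ab$. This section establishes the following statement.

\begin{prop}\label{prop:trial}
There is a randomized procedure \textsc{Trial} that uses
$\softO(d^{3n+2p+1}s)$ bit operations and returns either FAIL or a
zero-dimensional parameterization of a subset of $K(\ab)$, of degree at
most $d^N$ and height $\softO(d^Ns)$. If $\ab$ satisfies $\bm H$, it
returns a parameterization of all of $K(\ab)$ with probability at least
$1/4$.
\end{prop}

\subsection{The solver}

In the blocks $(\Xb,\Lb)$, the system $G_\ab$ has $p$ equations of
bidegree at most $(d,0)$ and $n$ of bidegree at most $(d-1,1)$. The
estimates of~\cite{SS18} involve the product
\[
\prod_{i=1}^p(\eta_i\zeta+d\vartheta_1)
\prod_{i=p+1}^N(\eta_i\zeta+(d-1)\vartheta_1+\vartheta_2)
\ \bmod\ \langle\zeta^2,\vartheta_1^{n+1},\vartheta_2^{p+1}\rangle,
\]
for certain numbers $0\le\eta_i\le s+d\log(N+1)$; compare the similar
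computation in~\cite{EGGSS}. Let $H_0$ be the sum of its coefficients,
and let $D$ be that sum after setting $\zeta=0$. Then
\begin{equation}\label{eq:DH}
\begin{aligned}
D&=\binom np d^p(d-1)^{n-p}\le\min(d^N,\ nd^{N-1}),\\
D\le H_0&\le d^N+Nd^{N-1}(s+d\log(N+1))=\softO(d^Ns).
\end{aligned}
\end{equation}
The two bounds on $D$ come from expanding $(1+(d-1))^n$ and
$(1+(d-1))^{n-1}$, using $\binom np\le n\binom{n-1}{p-1}$ for the
second.

There are $\prod_{j=1}^n(1+d/j)\le(n+1)d^n$ monomials of degree at most
$d$ in $\Xb$. So $G_\ab$ has $\softO(d^n)$ terms, and evaluating them
one by one gives a straight-line program of length $E=\softO(d^n)$ with
constants of height at most $s$. Let $Z_{\rm reg}$ be the set of
regular solutions of $G_\ab$. We quote three results, specialized to
this system.

\begin{description}
\item[Solving] \cite[Theorem~1]{SS18}. A randomized algorithm returns
  FAIL or a parameterization of degree at most $D$ and height
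  $\softO(H_0+ND)$. With probability at least $21/32$, the result
  describes $Z_{\rm reg}$. Every run takes
  \[
  \softO\big(Es+DH_0(E+Nd+N^2)N(\log s+N)\big)\subset\softO(d^{3n+2p}s)
  \]
  bit operations. The algorithm asks an oracle for a random prime of
  magnitude $sd^{O(N)}$. If we supply it as in
  Section~\ref{sec:prelim}, the probability of success is still at
  least $1/2$.

\item[Heights] \cite[Propositions~3 and~4]{SS18}. We have
  $|Z_{\rm reg}|\le D$. If an integer linear form of height at most $h$
  is injective on $Z_{\rm reg}$, the corresponding parameterization has
  height at most $H_0+(h+4\log(N+2))D$.

\item[Lifting] \cite[Section~4]{GLS}. Let $\scrR$ be a parameterization
  of $Z_{\rm reg}$ with a known integer linear form. Let $r$ be a prime
  dividing none of its denominators, such that $\scrR\bmod r$ describes
  $|Z_{\rm reg}|$ distinct regular solutions of $G_\ab\bmod r$. Newton
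  iteration computes $\scrR\bmod r^\kappa$ from $\scrR\bmod r$ in
  $\softO(Es+N^{O(1)}ED\kappa\log r)$ bit operations. (This iteration
  is also a subroutine of the solver.)
\end{description}

\subsection{Adjusting the output}\label{ssec:adjust}

To discard the multipliers, we need a linear form in $\Xb$ alone. We
obtain it by changing the form modulo a prime and lifting again. Put
\[
H=H_0+\big(n\log(4nD^2)+4\log(N+2)\big)D=\softO(d^Ns).
\]

\begin{lemma}\label{lem:form}
Suppose that $\ab$ satisfies $\bm H$ and that the solver has returned a
parameterization $\scrQ=((q,v_1,\dots,v_N),\lambda)$ of $Z(\ab)$. In
$\softO(d^{3n+2p}s)$ bit operations, and with probability at least
$1/2$, we can compute a parameterization
$\scrR=((w,u_1,\dots,u_N),\mu)$ of $Z(\ab)$, of height at most $H$, in
which $\mu$ involves only $\Xb$.
\end{lemma}
\begin{proof}
We may assume that $Z(\ab)$ is not empty. Take
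$\mu=X_1+cX_2+\dots+c^{n-1}X_n$, with $c$ uniform in $\{1,\dots,M'\}$,
where $M'$ is the power of two in $[2nD^2,4nD^2)$. By
Lemma~\ref{lem:nearest}, distinct points of $Z(\ab)$ have distinct
$\Xb$-parts, so each pair of them rules out fewer than $n$ values of
$c$. Thus $\mu$ is injective on $Z(\ab)$, except with probability at
most $1/4$. When it is, $\scrR$ exists and has height at most $H$.

Call a prime $r>D$ {\em good} if it divides no denominator in $\scrQ$
or $\scrR$, and none of the numerators of
\[
\Res(q,q'),\qquad \Res(w,w'),\qquad
\Res\big(w,\ (w')^{Nd}J(u_1/w',\dots,u_N/w')\big).
\]
These resultants are non-zero, the last one by $\bm H$. By Hadamard's
inequality, the product of all the integers to be avoided has
$(d^Ns)^{O(1)}$ bits, hence at most that many prime factors. Let
$B=\lceil d^Ns\rceil^\gamma$ for a large enough absolute constant
$\gamma$. Drawing a prime from $(B,2B]$ then gives a good one, except
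with probability at most $1/8+1/8$.

For a good $r$, both $\scrQ\bmod r$ and $\scrR\bmod r$ describe the
reduction of $Z(\ab)$ at a prime above $r$, which consists of
$|Z(\ab)|$ distinct regular solutions. We pass from the first to the
second by the trace formulas of~\cite{Rouillier}. In $\FF_r[T]/(q)$,
put $y_i=v_i/q'$ and $m=\mu(y_1,\dots,y_n)$. Partial fractions give,
modulo $r$,
\[
\frac{w'(U)}{w(U)}=\sum_{j\ge0}\frac{\Tr(m^j)}{U^{j+1}},\qquad
\frac{u_i(U)}{w(U)}=\sum_{j\ge0}\frac{\Tr(y_im^j)}{U^{j+1}}.
\]
The traces with $j\le D$ cost $\softO(ND^2)$ operations in $\FF_r$.
They yield $w\bmod r$ by Newton's identities, since $r>D$, and then the
$u_i\bmod r$. Finally, we lift to the least precision
$r^\kappa>2e^{2H}$ and recover each coefficient by fast rational
reconstruction~\cite[Section~5.10 and Chapter~11]{MCA}.
By~\eqref{eq:DH}, all these steps fit in the stated cost.
\end{proof}

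Whatever $\ab$ and $\scrQ$ are, we run these steps within the same time
bound, and answer FAIL if they cannot be completed. We also answer FAIL
unless the candidate $\scrR$ has height at most $H$, satisfies
$\deg(u_i)<\deg(w)\le D$, and has $w$ monic with a squarefree reduction
modulo $r$. These tests take softly linear time and never reject a
successful run. A candidate that passes them has $w$ squarefree, and we
check it exactly.

\begin{lemma}\label{lem:check}
We can decide in $\softO(d^{3n+2p+1}s)$ bit operations whether such a
candidate $\scrR$ is a parameterization of a subset of $Z(\ab)$.
\end{lemma}
\begin{proof}
This holds if and only if $w$ divides $\mu(u_1,\dots,u_n)-Tw'$ and
$(w')^d g(u_1/w',\dots,u_N/w')$ for every $g$ in $G_\ab$. Multiply
$w,u_1,\dots,u_N$ by a common denominator. The $N+1$ dividends become
integer polynomials of degree at most $dD\le nd^N$ and height
$\softO(dH+s)\subset\softO(d^{N+1}s)$. Each of the $\softO(d^n)$ terms
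of $g$ takes $O(N\log d)$ products of polynomials within these bounds,
and each product costs $\softO(d^{2N+1}s)$. The total is
$\softO(d^{n+2N+1}s)$, and $n+2N+1=3n+2p+1$.

It remains to test whether the primitive part $w_0$ of $w$ divides a
dividend $P$. If it does, the quotient has integer coefficients of
absolute value at most $\beta=2^{\deg P}\|P\|_2$, by Mignotte's
bound~\cite[Section~6.6]{MCA}. Let $t$ be the least power of two larger
than $2\beta+\|w_0\|_\infty+1$. Then $w_0(t)\ne0$, and these
coefficients are the balanced base-$t$ digits of $P(t)/w_0(t)$. So one
integer division finds the only possible quotient, and one
multiplication checks it, in $\softO(d^{2N+1}s)$ bit operations.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:trial}]
\textsc{Trial} runs the solver, the conversion of Lemma~\ref{lem:form}
and the test of Lemma~\ref{lem:check}. If the test is passed, it
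returns $((w,u_1,\dots,u_n),\mu)$; in all other cases it returns FAIL.
Since $\mu$ involves only $\Xb$, the pair returned is a
parameterization of the projection of a subset of $Z(\ab)$. Its degree
is at most $D\le d^N$ and its height is at most $H$. Each of the three
stages costs $\softO(d^{3n+2p+1}s)$. Under $\bm H$ we have
$Z_{\rm reg}=Z(\ab)$, so the output describes $K(\ab)$ with probability
at least $\frac12\cdot\frac12$.
\end{proof}

\section{Analysis of the main algorithm}\label{sec:analysis}

\subsection{Description of the pseudocode}

Algorithm~\ref{alg:main} draws the center once and then makes
independent calls to \textsc{Trial}. By Proposition~\ref{prop:trial},
any answer other than FAIL describes a subset of $K(\ab)$.

\begin{algorithm}[ht]
\caption{Main algorithm\label{alg:main}}
\KwIn{$F$ and $\epsilon$ as in Theorem~\ref{theo:main}}
\KwOut{$n-p+1$ zero-dimensional parameterizations, or FAIL}
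\nl Let $M$ be the least power of two with $M\ge2Nd^{N+1}/\epsilon$,
and draw $\ab$ uniformly from $\{1,\dots,M\}^n$\;
\nl Form $G_\ab=(F,\ \Xb-\ab-\Lb\cdot\jac(F))$\;
\nl Run \textsc{Trial} on $G_\ab$, independently,
$k=\lceil4\ln(2/\epsilon)\rceil$ times\;
\nl If every run fails, return FAIL; otherwise, return $n-p+1$ copies
of a result of largest degree\;
\end{algorithm}

\subsection{Bit operation cost}

The coefficients of $G_\ab$ are, up to sign, $1$, the entries of $\ab$,
and the coefficients of the $f_i$ and of their partial derivatives. We
can therefore take
\[
s=\max(b+\ln d,\ \ln M)=O(b+\log(1/\epsilon)+n\log d).
\]
Steps 1, 2 and 4 take time softly linear in the size of their data, so
Step 3 dominates. By Proposition~\ref{prop:trial}, it costs
\[
k\cdot\softO(d^{3n+2p+1}s)=
\softO\big(d^{3n+2p+1}\log(1/\epsilon)(b+\log(1/\epsilon))\big)
\]
bit operations, whatever the random choices are. The same proposition
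bounds the degrees in the output by $d^{n+p}$ and the heights by
$\softO(d^{n+p}(b+\log(1/\epsilon)))$, which is a factor $d$ less than
required.

\subsection{Probability of success}

By Proposition~\ref{prop:generic}, the center $\ab$ violates $\bm H$
with probability at most $Nd^{N+1}/M\le\epsilon/2$. If $\ab$ satisfies
$\bm H$, the probability that no call returns all of $K(\ab)$ is at
most $(3/4)^k\le e^{-k/4}\le\epsilon/2$. If some call does return
$K(\ab)$, then Step 4 selects a parameterization of $K(\ab)$, since all
results describe subsets of it.

So with probability at least $1-\epsilon$ the output describes
$K(\ab)$, which meets every connected component of $V\cap\R^n$ by
Lemma~\ref{lem:nearest}. Any other output is FAIL or a proper subset of
$K(\ab)$. Theorem~\ref{theo:main} is proved. \qed

\end{document}
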